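# Localizing multipartite entanglement with local measurements: exact values for graph states and Ising ground states

Claude

*Autonomous unpublished manuscript*

## Abstract

We study how much multipartite entanglement, quantified by the $n$-tangle, can be localized on a set of qubits by measuring the other qubits individually. Vairogs, Hermes and Leditzky solved this problem for joint measurements, which gives an upper bound for local ones. We first prove upper and lower bounds, valid for all pure multi-qubit states, that vanish exactly when the localizable entanglement does. We then solve the local problem for graph states. The localizable $n$-tangle is one if some induced subgraph has the target qubits as its set of odd-degree vertices, and zero otherwise. Deciding between these cases is NP-complete. It is even NP-hard to distinguish graph states that yield a perfect GHZ state under Pauli measurements from those for which no local protocol, with or without postselection, exceeds overlap $1/2$. For random graph states we find a sharp threshold when a fraction $\log_3 2$ of the qubits is measured. We also determine the optimal measurement for weighted graph states whose edges all join a measured qubit to a target qubit. Finally, for the ferromagnetic transverse field Ising model on any graph, we show that the localizable $n$-tangle of the ground state equals a spin correlation function. The two-site case on a chain proves a 2004 conjecture of Verstraete, Popp and Cirac.

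## 1 Introduction

A common way to prepare an entangled state on a set $B$ of qubits is to start from a larger state and measure the complement $A$. The largest average entanglement obtainable in this way is called the entanglement of assistance if $A$ may be measured jointly [1, 2]. It is called the localizable entanglement if each qubit is measured separately [3, 4]. The second quantity is the relevant one in a network, and it is much harder to evaluate.

Vairogs, Hermes and Leditzky [5] studied multipartite versions of both quantities. For the $n$-tangle they obtained a closed formula for the multipartite entanglement of assistance (MEA), and they reduced it to a linear equation over $\mathbb F_2$ for graph states. The MEA only bounds the localizable multipartite entanglement (LME) from above. They asked for computable lower bounds, and they studied the LME of weighted graph states and Ising ground states numerically. In this work we evaluate the LME itself.

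**Main results and structure of this paper.** Sec. 2 fixes notation and reviews earlier work. In Sec. 3 we prove two-sided bounds on the LME (Thm. 2) and give a way to certify that a local measurement is optimal (Lem. 3). Sec. 4 treats graph states. There we obtain a necessary and sufficient criterion for local measurements (Thm. 4), determine its complexity (Thm. 5), locate its threshold in random graphs (Thm. 6), and solve a class of weighted graph states (Thm. 7). In Sec. 5 we compute the LME of Ising ground states (Thm. 8). Each of these exact values remains optimal under arbitrary local operations and classical communication (LOCC). Sec. 6 lists open problems, and the appendices contain the proofs.

## 2 Entanglement localization measures

### 2.1 Notation and basic definitions

Let $|\Psi\rangle$ be a pure state of $N=N_A+N_B$ qubits labeled by $V=A\sqcup B$. Throughout, $N_B\ge 2$ is even and $d_A=2^{N_A}$. We write $\Psi_\gamma$ for the reduced state on $\gamma\subseteq V$. The Pauli matrices are $X,Y,Z$, and $X_B=\prod_{b\in B}X_b$, with $Y_B$ defined likewise. Amplitudes $\phi(y)$, transposes and complex conjugates refer to the computational basis. A bit string $y$ has Hamming weight $|y|$ and complement $\bar y$.

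With the normalization of [5], the $n$-tangle [6] of a state on $B$ is
$$\tau(\phi)=|\langle\phi|\tilde\phi\rangle|,\qquad |\tilde\phi\rangle=Y_B|\phi^*\rangle .$$
It is the concurrence when $N_B=2$, and it takes its maximal value $1$ on GHZ states.

A measurement outcome on $A$ with effect $|\alpha^*\rangle\langle\alpha^*|$ leaves the unnormalized state $\phi_\alpha=(\alpha^T\otimes I)|\Psi\rangle$ on $B$. Define the quadratic form
$$q(\alpha)=\sum_{y\in\{0,1\}^B}(-1)^{|y|}\phi_\alpha(y)\phi_\alpha(\bar y)=(-1)^{N_B/2}\langle\Psi^*|\,\alpha\alpha^T\otimes Y_B\,|\Psi\rangle. \tag{1}$$
Then $|q(\alpha)|$ is the probability of the outcome times the $n$-tangle of the resulting state.

We take the supremum of $\sum_i|q(\alpha_i)|$ over three classes of families with $\sum_i|\alpha_i\rangle\langle\alpha_i|=I_A$.

- Arbitrary orthonormal bases give the MEA $\mathcal A^\tau$.
- *Local bases*, meaning tensor products of single-qubit orthonormal bases, give the LME $\mathcal L^\tau$.
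- Arbitrary families of unnormalized product vectors give a quantity $\mathcal S^\tau$. This class of separable measurements includes all adaptive rank-one single-qubit measurements.

Theorem 1 of [5] states that $\mathcal A^\tau=F(\Psi_B,\tilde\Psi_B)$, where $F(\rho,\sigma)=\|\sqrt\rho\sqrt\sigma\|_1$ and $\tilde\Psi_B=Y_B\Psi_B^*Y_B$. By joint concavity of $F$, this number bounds the average $n$-tangle of every pure-state decomposition of $\Psi_B$. Hence
$$\mathcal L^\tau\le\mathcal S^\tau\le\mathcal A^\tau=F(\Psi_B,\tilde\Psi_B). \tag{2}$$

The quantity $\mathcal S^\tau$ also controls protocols in which the parties in $B$ act. By a *local protocol* we mean a trace-preserving operation from $AB$ to $B$ with Kraus operators $\alpha_i^T\otimes\bigotimes_{b\in B}K_{ib}$, where the $\alpha_i$ are product vectors and the $K_{ib}$ are $2\times2$ matrices. Every LOCC protocol among the $N$ parties takes this form once the discarded systems are measured. We call the pure outputs its *branches*.

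**Lemma 1.** *The average $n$-tangle of the branches of a local protocol is at most $\mathcal S^\tau$. If $\mathcal S^\tau=0$, then every state $\rho$ that a local protocol produces with nonzero probability satisfies $\langle\psi|\rho|\psi\rangle\le 1/2$ for all states $\psi$ with $\tau(\psi)=1$.*

The proof is in Appendix A.

### 2.2 Relation to prior work

Beyond [5], the closest work is by Vairogs et al. [7]. They proved concentration inequalities for the LME and MEA of Haar-random states and found the threshold of the MEA for random graph states. Their graph state test is the one for global measurements from [5]. Dahlberg, Helsen and Wehner [8] proved that GHZ extraction from graph states is NP-complete when only local Clifford gates, Pauli measurements and classical communication are allowed.

For the Ising chain with $N_B=2$, Verstraete, Popp and Cirac [3] showed that $\langle X_iX_j\rangle$ is a lower bound on the localizable entanglement and conjectured equality. Campos Venuti and Roncaglia [9] showed that the computational basis attains this value and is a stationary point of the optimization. They inferred global optimality from the numerics of [4]. We are not aware of an earlier proof of the matching upper bound.

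We use several known ideas. The link between localizable entanglement and string operators appears in [9] for two target qubits. The alternating sum of purities in Theorem 2 is Rains' shadow enumerator [10], whose interpretation through two-copy Bell measurements is discussed in [11]. Our reduction is modeled on the hardness proof for disjoint connected subgraphs by van 't Hof, Paulusma and Woeginger [12]. The Ising argument uses the random current expansion and its switching and cluster-conditioning techniques [13, 14], which were developed for the quantum model in [15, 16].

## 3 Computable upper and lower bounds

For a Pauli string $P\in\{I,X,Z\}^A$, which contains no $Y$, set
$$t_P=\langle\Psi^*|P\otimes Y_B|\Psi\rangle,\qquad \Sigma(\Psi)=\sum_{P\in\{I,X,Z\}^A}|t_P|^2 .$$
If $\Psi$ has real amplitudes, then $t_P$ is an ordinary correlation function.

**Theorem 2.** *Every pure state satisfies*
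$$\max_{P\in\{I,X,Z\}^A}|t_P|\;\le\;\mathcal L^\tau\;\le\;\mathcal S^\tau\;\le\;\min\Big\{F(\Psi_B,\tilde\Psi_B),\sqrt{\Sigma(\Psi)}\Big\}. \tag{3}$$
*An average $n$-tangle of at least $|t_P|$ is obtained by measuring $X$ where $P_a=X$ and $Z$ elsewhere on $A$. Moreover,*
$$\Sigma(\Psi)=\sum_{\gamma\subseteq V}(-1)^{|\gamma\cap B|}\operatorname{tr}(\Psi_\gamma^2). \tag{4}$$

See Appendix A for the proof. The key point is that $\alpha\alpha^T$ is a symmetric matrix on each qubit separately when $\alpha$ is a product vector. A local measurement is therefore blind to every term of (1) that has a $Y$ somewhere on $A$.

The lower bound in (3) answers the question of [5] for the $n$-tangle. The bounds place the LME between the $\ell_\infty$ and $\ell_2$ norms of the same vector $(t_P)$. Thus $\mathcal L^\tau=0$ if and only if the sum of purities (4) vanishes. The fidelity bound alone lacks this property, since it can equal one when $\mathcal L^\tau=0$.

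When (3) is not tight, we use the following certificate.

**Lemma 3.** *Let $R$ be a Hermitian operator on $A$ with $|q(\alpha)|\le\langle\alpha|R|\alpha\rangle$ for all product vectors $\alpha$. If equality holds for every vector of some local basis, then that basis is optimal and $\mathcal L^\tau=\mathcal S^\tau=\operatorname{tr}R$.*

*Proof.* Summing the inequality over any separable measurement gives $\sum_i|q(\alpha_i)|\le\operatorname{tr}R$. The given basis attains this value. ∎

## 4 Applications to graph states

### 4.1 An exact criterion for local measurements

Let $G$ be a simple graph on $V$ with adjacency matrix $\Gamma$, and let $|G\rangle=\prod_{uv\in E(G)}\mathrm{CZ}_{uv}|+\rangle^{\otimes N}$. Let $D\in\mathbb F_2^B$ indicate the vertices of even degree in the induced subgraph $G[B]$. Theorem 11 of [5] states that $\mathcal A^\tau(|G\rangle)=1$ if $\Gamma_{BA}x=D$ is solvable over $\mathbb F_2$, and that $\mathcal A^\tau(|G\rangle)=0$ otherwise. In the solvable case it leaves the LME undetermined.

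Call $U\subseteq V$ an *induced $B$-join* if the set of odd-degree vertices of $G[U]$ is exactly $B$. Equivalently, $U\supseteq B$ and the indicator vector $x\in\mathbb F_2^A$ of $U\setminus B$ satisfies
$$\Gamma_{BA}x=D\qquad\text{and}\qquad x_a\,(\Gamma_{AA}x+\Gamma_{AB}\mathbf 1)_a=0\quad\text{for all }a\in A. \tag{5}$$
Compared with the global criterion, there is one quadratic equation for each measured qubit.

**Theorem 4.** *The number of induced $B$-joins of $G$ equals $\Sigma(|G\rangle)$. Furthermore:*

1. *If $U$ is an induced $B$-join, then $\mathcal L^\tau(|G\rangle)=1$. Measuring $X$ on $U\setminus B$ and $Z$ on $A\setminus U$ gives a state with $\tau=1$ for every possible outcome.*
2. *If there is no induced $B$-join, then $\mathcal L^\tau(|G\rangle)=\mathcal S^\tau(|G\rangle)=0$. Every branch of every local protocol has $\tau=0$.*

The proof, given in Appendix B, evaluates (3) on the stabilizer group. The case $A=\varnothing$ recovers the known fact that a graph state has $\tau=1$ exactly when all degrees are odd [17].

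Every stabilizer state is local Clifford equivalent to a graph state [18]. Its localizable $n$-tangle is therefore $0$ or $1$, and nonadaptive Pauli measurements are always optimal.

For an example, take two adjacent vertices with two leaves attached to each, and let $B$ be the four leaves. The linear equation in (5) has the unique solution $x=(1,1)$. Both measured vertices then have degree three in $G[U]$, so the quadratic equations fail. Hence $\mathcal A^\tau=1$ and $\mathcal S^\tau=0$. A separation of this kind was observed numerically on an eight-vertex graph in [5].

### 4.2 Complexity of entanglement localization

The linear equation in (5) can be solved in polynomial time. The full system cannot, unless $\mathrm P=\mathrm{NP}$.

**Theorem 5.** *Deciding whether $\mathcal L^\tau(|G\rangle)=1$ is NP-complete. More precisely, a 3-CNF formula can be mapped in polynomial time to a bipartite graph $G$ and a vertex set $B$ of even size with the following properties.*

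1. *If the formula is satisfiable, then Pauli measurements on $A$ and local Clifford corrections produce $|\mathrm{GHZ}\rangle_B$ with certainty.*
2. *If it is unsatisfiable, then $\mathcal S^\tau(|G\rangle)=0$. Every state $\rho$ that a local protocol produces with nonzero probability has $\langle\mathrm{GHZ}|\rho|\mathrm{GHZ}\rangle\le1/2$.*
3. *In both cases, a global measurement on $A$ and local Clifford corrections produce $|\mathrm{GHZ}\rangle_B$ with certainty.*

The proof is in Appendix C. The theorem extends the hardness result of [8] to every class of operations between the Clifford class used there and stochastic LOCC. The gap between $1$ and $1/2$ is the largest possible, because the product state $|0\cdots0\rangle$ already has overlap $1/2$ with the GHZ state.

### 4.3 Random graph states

Although the criterion is hard to decide in the worst case, its typical behavior can be determined precisely.

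**Theorem 6.** *Fix $A$ and $B$, draw $G$ uniformly from all graphs on $V$, and put $\lambda=3^{N_A}/2^{N-1}$. Then*
$$\frac{\lambda}{1+\lambda}\le\Pr\big[\mathcal L^\tau(|G\rangle)=1\big]\le\lambda. \tag{6}$$
*As $N_A\to\infty$, uniformly in the even number $N_B$,*
$$\mathbb E\,\mathcal L^\tau(|G\rangle)=\Pr\big[\mathcal L^\tau(|G\rangle)=1\big]=1-e^{-\lambda}+o(1).$$

We prove this in Appendix D by computing the moments of the number of induced $B$-joins.

The LME thus jumps from zero to one at $N_A/N=\log_32\approx0.631$, within a window of a constant number of qubits. The MEA jumps at $N_A/N=1/2$ [7]. For any fixed measured fraction strictly between these values, almost all large graph states have $\mathcal A^\tau=1$ and $\mathcal S^\tau=0$.

### 4.4 Weighted graph states

A weighted graph state is obtained by replacing each $\mathrm{CZ}_{uv}$ with $\operatorname{diag}(1,1,1,e^{i\varphi_{uv}})$. We set $\varphi_{uv}=0$ on non-edges. Frantzeskakis et al. [19] extract GHZ states from a line with uniform weight $\varphi$ by measuring
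$$M_x(\varphi)=e^{-i\varphi Z/2}Xe^{i\varphi Z/2}$$
on every second qubit. The numerics in [5] suggest that this measurement attains the LME. We prove this for every line length, as a special case of a result for arbitrary weights.

**Theorem 7.** *Suppose every edge of a weighted graph state joins $A$ to $B$. Put $\vartheta_a=\frac12\sum_b\varphi_{ab}$ and $\xi_a(y)=\sum_b\varphi_{ab}(y_b-\frac12)$. Then measuring $M_x(\vartheta_a)$ on each $a\in A$ is optimal, and*
$$\mathcal L^\tau=\mathcal S^\tau=\sum_{x\in\{\pm1\}^A}|c_x|,\qquad c_x=2^{-N}\sum_{y\in\{0,1\}^B}(-1)^{|y|}\prod_{a\in A}\big(1+x_a\cos\xi_a(y)\big). \tag{7}$$
*For a line of $2N_B-1$ qubits with uniform weight $\varphi$ and the even positions measured, this value is $\sin^{N_B}(\varphi/2)$.*

The proof in Appendix E shows that $q$, restricted to product vectors, is diagonal in the stated basis. The theorem also covers the ring and the $3\times3$ lattice examined in [5]. For the central qubit of that lattice it prescribes the angle $2\varphi$.

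## 5 Transverse field Ising model

Consider the ferromagnetic Hamiltonian
$$H=-\sum_{i<j}J_{ij}X_iX_j-\sum_ih_iZ_i,\qquad J_{ij}\ge0,\quad h_i>0. \tag{8}$$
No lattice structure or translation invariance is assumed.

**Theorem 8.** *The ground state $|\Psi\rangle$ of (8) is unique. For every nonempty target set $B$ of even size,*
$$\mathcal L^\tau(|\Psi\rangle)=\mathcal S^\tau(|\Psi\rangle)=\langle\Psi|X_B|\Psi\rangle,$$
*and measuring $Z$ on every qubit of $A$ is optimal.*

The proof is in Appendix F. We expand the two copies of $\Psi$ in (1) in random currents and condition on the clusters that touch $B$. Everything outside these clusters sums to a perfect square. Taking absolute values term by term gives an operator $R$ for Lemma 3, and a parity argument shows that nothing is lost in the computational basis.

For the chain and $N_B=2$, this is the conjecture of [3]. More generally, on every lattice the entanglement length defined in [3] equals the correlation length of $\langle X_iX_j\rangle$. For the uniform ring with $N\to\infty$, Pfeuty's solution [20] now gives the LME of two spins at distance $r$. It decays exponentially for $J<h$, decays as $r^{-1/4}$ at $J=h$, and tends to $(1-h^2/J^2)^{1/4}$ for $J>h$.

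This decay cannot be deduced from the MEA. For $0<J<h$ and $r\to\infty$, the two-spin marginal approaches a product state, and (2) gives $\mathcal A^\tau\to1-\langle Z\rangle^2>0$. The near agreement of the LME and MEA found in [5] for interleaved sets $A$ and $B$ therefore does not extend to distant target qubits.

## 6 Discussion and outlook

We have computed the localizable $n$-tangle for all stabilizer states, for weighted graph states with edges only between $A$ and $B$, and for ferromagnetic Ising ground states. In each case a fixed local basis performs as well as any LOCC protocol, while a global measurement can perform much better.

Our results concern only the $n$-tangle, and they do not improve the bounds of [5] for the GME-concurrence or the concentratable entanglement. Also, a state with $\tau=1$ need not be a GHZ state, so an induced $B$-join is necessary for GHZ extraction but not sufficient.

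Two questions seem natural. The reduction in Theorem 5 uses a growing target set, so the complexity of (5) for fixed $N_B\ge4$ is left open. It would also be interesting to extend Theorem 8 to XY couplings, or to a longitudinal field, where our parity argument fails.

## A Proof of Lemma 1 and Theorem 2

*Proof of Lemma 1.* Every $2\times2$ matrix satisfies $K^TYK=(\det K)Y$. Branch $i$ therefore contributes $|q(\alpha_i)|\prod_b|\det K_{ib}|$ to the average $n$-tangle. Put
$$w_i=\prod_b\tfrac12\operatorname{tr}(K_{ib}^\dagger K_{ib})\ \ge\ \prod_b|\det K_{ib}|.$$
Taking the normalized trace over $B$ in the completeness relation, and then the complex conjugate, gives $\sum_iw_i|\alpha_i\rangle\langle\alpha_i|=I_A$. The average is thus at most $\sum_i|q(\sqrt{w_i}\,\alpha_i)|\le\mathcal S^\tau$.

If $\mathcal S^\tau=0$, then every normalized branch $\phi$ is orthogonal to $\tilde\phi$. A state with $\tau(\psi)=1$ equals $\tilde\psi$ up to a phase. Since the spin flip is antiunitary, $|\langle\psi|\tilde\phi\rangle|=|\langle\tilde\psi|\tilde\phi\rangle|=|\langle\psi|\phi\rangle|$. Bessel's inequality for the pair $\phi,\tilde\phi$ gives $2|\langle\psi|\phi\rangle|^2\le1$. This bound extends to mixtures of branches. ∎

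*Proof of Theorem 2.* The stated measurement has a real local basis $\{\alpha_i\}$ of eigenvectors of $P$, so $P=\sum_i\pm\alpha_i\alpha_i^T$. By (1), $t_P=\sum_i\pm q(\alpha_i)$. The lower bound follows from the triangle inequality.

The matrices $I,X,Z$ span the symmetric $2\times2$ matrices. For a product vector $\alpha$ we therefore have
$$\alpha\alpha^T=\frac1{d_A}\sum_{P\in\{I,X,Z\}^A}(\alpha^TP\alpha)\,P.$$
Hence $|q(\alpha)|=|\alpha^TM\alpha|$, where $M=d_A^{-1}\sum_Pt_PP$. For any separable measurement, the Cauchy–Schwarz inequality gives
$$\sum_i|q(\alpha_i)|\le\Big(\sum_i\|\alpha_i\|^2\Big)^{1/2}\Big(\sum_i\|M\alpha_i\|^2\Big)^{1/2}=\sqrt{d_A\operatorname{tr}(M^\dagger M)}=\sqrt{\Sigma(\Psi)}.$$
Together with (2), this proves (3).

For a Pauli string $Q$ on $V$, let $|e_Q\rangle=2^{-N/2}\sum_{z,z'}Q_{zz'}|z\rangle|z'\rangle$. These vectors form an orthonormal basis of the two-copy space, and
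$$|\langle e_Q|\Psi\otimes\Psi\rangle|^2=2^{-N}|\langle\Psi^*|Q|\Psi\rangle|^2.$$
The swap $W_v$ of the two copies of qubit $v$ acts on $|e_Q\rangle$ as $-1$ if $Q_v=Y$, and as $+1$ otherwise. Therefore
$$\Sigma(\Psi)=\langle\Psi\otimes\Psi|\prod_{a\in A}(I+W_a)\prod_{b\in B}(I-W_b)|\Psi\otimes\Psi\rangle.$$
The expectation value of $\prod_{v\in\gamma}W_v$ is $\operatorname{tr}(\Psi_\gamma^2)$, so expanding the product gives (4). ∎

## B Proof of Theorem 4

The state $|G\rangle$ is a real stabilizer state. Thus $|t_P|=1$ if $P\otimes Y_B$ lies in its stabilizer group up to sign, and $t_P=0$ otherwise.

Up to phases, the stabilizer elements are $X^uZ^{\Gamma u}$, one for each indicator vector $u$ of a set $U\subseteq V$ [18]. Such an element acts as

- $Y$ on the vertices of odd degree in $G[U]$,
- $X$ on the vertices of even degree in $G[U]$,
- $I$ or $Z$ outside $U$.

It has the form $P\otimes Y_B$ with $P\in\{I,X,Z\}^A$ exactly when $U$ is an induced $B$-join. So $\Sigma(|G\rangle)$ counts the induced $B$-joins.

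If $U$ is one, then by Theorem 2 the stated measurement has average $n$-tangle at least one. Since $\tau\le1$, every possible outcome has $\tau=1$. If there is none, then (3) gives $\mathcal S^\tau=0$, and Lemma 1 applies. ∎

## C Proof of Theorem 5

An induced $B$-join can be checked in polynomial time, so the problem is in NP by Theorem 4.

**Construction.** Take a formula with $n$ variables and $m$ clauses. After repeating a clause if necessary, $m$ is odd. We build a multigraph whose edges are the qubits. Its nodes are $c_0,\dots,c_m$ together with the layers
$$L_0=\{r\},\qquad L_i=\{\ell_i,\bar\ell_i\}\quad(1\le i\le n),\qquad L_{n+1}=\{r'\},$$
where $\ell_i,\bar\ell_i$ are the literals of variable $i$.

- The set $A$ contains all edges between consecutive layers, an edge from $c_0$ to every literal, and an edge from $c_j$ to every literal of clause $j$ for $1\le j\le m$.
- The set $B$ contains the edges $rc_1,\dots,rc_m$, two parallel edges $rc_0$, and the edge $r'c_0$.

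Then $N_B=m+3$ is even. The nodes incident to an odd number of edges of $B$ are $r,r',c_0,\dots,c_m$. The edges of $A$ alone connect all nodes.

For a node set $S$, let $\delta S$ be the set of edges with exactly one end in $S$, viewed as a bit string. These *cuts* form a linear space over $\mathbb F_2$. Its orthogonal complement consists of the edge sets $C$ in which every node has even degree. Let $|\Psi\rangle$ be the uniform superposition of all cuts. It is a real stabilizer state whose stabilizer elements are, up to phases, the operators $X^{\delta S}Z^C$.

Gaussian elimination gives $|\Psi\rangle\propto\sum_x|x\rangle|Tx\rangle$ for a binary matrix $T$, after reordering the qubits. Hadamard gates on the second register turn this into the graph state of the bipartite graph $G$ with biadjacency matrix $T$. All three claims are invariant under local Clifford gates, so we prove them for $|\Psi\rangle$.

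**Claim 1.** Given a satisfying assignment, let $S_0$ consist of $r$, $r'$ and the false literals. Then $B\subseteq\delta S_0$. The set $S_0$ induces a connected subgraph, namely a path through the layers. So does its complement, because $c_0$ is adjacent to all true literals and every clause contains one. Hence the only cuts contained in $\delta S_0$ are $\varnothing$ and $\delta S_0$.

Measure $Z$ on all edges outside $\delta S_0$. Exactly two cuts agree with the outcome, and they differ on all of $\delta S_0$. The remaining state is therefore $(|y\rangle+|\bar y\rangle)/\sqrt2$ for a known string $y$. Measuring $X$ on $\delta S_0\setminus B$ and applying Pauli corrections gives $|\mathrm{GHZ}\rangle_B$.

**Claim 2.** Suppose $\mathcal S^\tau>0$. By Theorem 2, some stabilizer element acts as $Y$ exactly on $B$. That is, $\delta S\cap C=B$ for some $S$ and $C$ as above. After complementing $S$ if necessary, $r\in S$. The inclusion $B\subseteq\delta S$ then forces $c_0,\dots,c_m\notin S$ and $r'\in S$.

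No edge of $C'=C\setminus B$ crosses the cut, and the odd-degree nodes of $C'$ are $r,r',c_0,\dots,c_m$. The only such nodes inside $S$ are $r$ and $r'$, so $C'$ contains a path from $r$ to $r'$ within $S$. This path avoids all $c_j$ and hence visits every layer. Thus at most one literal of each variable lies outside $S$, and some assignment makes all literals outside $S$ true.

For $j\ge1$, the node $c_j$ is incident to an edge of $C'$. That edge leads to a literal of clause $j$ outside $S$, so the assignment satisfies the formula. An unsatisfiable formula therefore gives $\mathcal S^\tau=0$, and the overlap bound follows from Lemma 1.

**Claim 3.** Since $A$ connects all nodes, a cut $w$ is determined by its restriction $w_A$. The cut $k=\delta\{r,r'\}$ contains $B$. Group the cuts into pairs $\{w,w+k\}$. The vectors $(|w_A\rangle\pm|w_A+k_A\rangle)/\sqrt2$, two for each pair, are orthonormal and span the support of $\Psi_A$. Measuring $A$ in a basis that contains them leaves $(|w_B\rangle\pm|\bar w_B\rangle)/\sqrt2$. This is a GHZ state up to known Pauli corrections. ∎

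## D Proof of Theorem 6

Let $\Omega$ be the set of pairs $(u,w)\in\mathbb F_2^V\times\mathbb F_2^V$ such that $(u_v,w_v)=(1,1)$ exactly when $v\in B$. Then $|\Omega|=3^{N_A}$, and $u\cdot w=0$ on $\Omega$ because $N_B$ is even. Call a pair in $\Omega$ a *solution* if $\Gamma u=w$. By Appendix B, the number of solutions is $\Sigma=\Sigma(|G\rangle)$, and $\mathcal L^\tau$ is the indicator of the event $\Sigma>0$.

The matrix $\Gamma$ is a uniformly random alternating form, so its Gram matrix in any basis is a uniformly random symmetric matrix with zero diagonal. Take $r$ pairs in $\Omega$ with linearly independent $u_1,\dots,u_r$. In a basis extending these vectors, the equations $\Gamma u_i=w_i$ prescribe the first $r$ columns of the Gram matrix. These columns contain $r(N-1)-\binom r2$ independent bits. Hence
$$\Pr[\Gamma u_i=w_i\ \text{for all }i]=\begin{cases}2^{-r(N-1)+\binom r2}&\text{if }u_i\cdot w_j=u_j\cdot w_i\text{ for all }i<j,\\0&\text{otherwise.}\end{cases}\tag{9}$$

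**Finite sizes.** The case $r=1$ gives $\mathbb E\Sigma=\lambda$, and Markov's inequality gives the upper bound in (6).

Two distinct solutions have distinct nonzero vectors $u_1,u_2$, which are therefore linearly independent. Fix such $u_1,u_2$. They differ at some $a\in A$, say $u_{1,a}=1$ and $u_{2,a}=0$. Flipping $w_{2,a}$ preserves membership in $\Omega$ and changes $u_1\cdot w_2$. So exactly half of the choices of $w_1,w_2$ meet the condition in (9), and
$$\mathbb E[\Sigma(\Sigma-1)]\le\tfrac12\,3^{2N_A}\,2^{-2(N-1)+1}=\lambda^2.$$
Thus $\Pr[\Sigma>0]\ge(\mathbb E\Sigma)^2/\mathbb E[\Sigma^2]\ge\lambda/(1+\lambda)$.

**The limit.** If $\lambda\to0$ or $\lambda\to\infty$, the claim follows from (6). By passing to subsequences, it remains to treat $\lambda\to\lambda_0\in(0,\infty)$. The $k$-th factorial moment of $\Sigma$ is the expected number of ordered $k$-tuples of distinct solutions. We fix $k$ and split these tuples by the rank of $u_1,\dots,u_k$.

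For rank $k$, draw $k$ pairs independently and uniformly from $\Omega$. The vector $(u_i\cdot w_j+u_j\cdot w_i)_{i<j}$ is a sum of $N_A$ independent, identically distributed contributions, one for each site of $A$. Their law depends only on $k$ and gives positive probability to zero and to every unit vector. The sum therefore converges to the uniform distribution on $\mathbb F_2^{\binom k2}$. Also, the $u_i$ are linearly dependent with probability at most $2^k(2/3)^{N_A}$. By (9), the tuples of rank $k$ contribute
$$3^{kN_A}\,2^{-k(N-1)+\binom k2}\Big(2^{-\binom k2}+o(1)\Big)\longrightarrow\lambda_0^k.$$

For rank $r<k$, fix which $u_i$ form a basis and how the others are expressed in it. The number of such choices depends only on $k$. For solutions, the $w_i$ obey the same linear relations, so the $r$ basis pairs determine the tuple.

By distinctness, a non-basis pair is a sum of at least two basis pairs. At each site of $A$, this excludes the pattern in which two of these summands are $(1,0)$ and $(0,1)$ while all other basis pairs are $(0,0)$. There are thus at most $(3^r-1)^{N_A}$ choices of basis pairs. By (9) they contribute at most $2^{\binom r2}\lambda^r(1-3^{-r})^{N_A}$, which tends to zero.

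All factorial moments converge to those of the Poisson distribution with mean $\lambda_0$. By the method of moments, $\Pr[\Sigma=0]\to e^{-\lambda_0}$. ∎

## E Proof of Theorem 7

For $\alpha=\bigotimes_a\alpha_a$ we have
$$\phi_\alpha(y)=2^{-N/2}\prod_{a\in A}\big(\alpha_a(0)+\alpha_a(1)e^{i\vartheta_a}e^{i\xi_a(y)}\big),\qquad\xi_a(\bar y)=-\xi_a(y).$$
Introduce the orthonormal coordinates $\alpha_a^\pm=(\alpha_a(0)\pm e^{i\vartheta_a}\alpha_a(1))/\sqrt2$. The factor of site $a$ in $2^N\phi_\alpha(y)\phi_\alpha(\bar y)$ equals
$$(\alpha_a^+)^2\big(1+\cos\xi_a(y)\big)+(\alpha_a^-)^2\big(1-\cos\xi_a(y)\big).$$
Substituting into (1) gives
$$q(\alpha)=\sum_{x\in\{\pm1\}^A}c_x\prod_a(\alpha_a^{x_a})^2,\qquad\text{so}\qquad|q(\alpha)|\le\sum_x|c_x|\prod_a|\alpha_a^{x_a}|^2.$$
The last expression is $\langle\alpha|R|\alpha\rangle$, where $R$ is diagonal with entries $|c_x|$ in the local basis $\alpha_a=(1,\pm e^{-i\vartheta_a})^T/\sqrt2$. Equality holds on this basis, and its complex conjugate is the eigenbasis of the operators $M_x(\vartheta_a)$. Lemma 3 now gives (7).

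For the line, let $a_j$ lie between the target qubits $j$ and $j+1$, and write
$$c_x=\mathbb E_y\Big[(-1)^{|y|}\prod_{j=1}^{N_B-1}\tfrac12\big(1+x_j\cos\xi_{a_j}(y)\big)\Big]$$
with $y$ uniform. The bits $r_j=y_j\oplus y_{j+1}$ are independent and uniform, and $(-1)^{|y|}=\prod_{j\text{ odd}}(-1)^{r_j}$. Moreover, $\cos\xi_{a_j}$ equals $\cos\varphi$ if $r_j=0$ and equals $1$ if $r_j=1$. Therefore
$$c_x=\prod_{j\text{ odd}}\frac{x_j(\cos\varphi-1)}4\ \prod_{j\text{ even}}\Big(\frac12+\frac{x_j(1+\cos\varphi)}4\Big).$$
On summing absolute values over $x$, each even $j$ contributes $1$, and each of the $N_B/2$ odd $j$ contributes $\sin^2(\varphi/2)$. ∎

## F Proof of Theorem 8

We first prove the statement for a class of unnormalized states and then pass to a limit.

Take a finite graph on a vertex set $\Lambda\supseteq V$ with edge weights $K_e\ge0$. A *current* $n$ assigns a nonnegative integer $n_e$ to each edge. Its weight and its boundary $\partial n\in\mathbb F_2^\Lambda$ are
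$$w(n)=\prod_e\frac{K_e^{n_e}}{n_e!},\qquad(\partial n)_v=\sum_{e\ni v}n_e\bmod2.$$
The associated *current state* on $V$ has amplitudes
$$\Psi(z)=\sum_{n:\ \partial n=(z,0)}w(n),\qquad z\in\{0,1\}^V, \tag{10}$$
where $(z,0)$ extends $z$ by zero to $\Lambda\setminus V$. All sums over currents converge absolutely. The amplitudes are nonnegative, and they vanish for odd $|z|$ because every boundary has even weight.

For $B\subseteq S\subseteq\Lambda$, let $\chi_S$ be the current state on $A\setminus S$ defined by the subgraph induced on $\Lambda\setminus S$. If $A\setminus S$ is empty, then $\chi_S$ is a positive scalar.

**Lemma 9.** *For every current state there are numbers $c_S\ge0$ such that all product vectors $\alpha$ satisfy*
$$q(\alpha)=\sum_{B\subseteq S\subseteq\Lambda}c_S\,\langle\chi_S|\alpha_{A\setminus S}\rangle^2\prod_{a\in A\cap S}\big(\alpha_a(0)^2-\alpha_a(1)^2\big), \tag{11}$$
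*where $\alpha_{A\setminus S}=\bigotimes_{a\in A\setminus S}\alpha_a$.*

*Proof.* Put $\alpha_v=(1,0)^T$ for $v\in\Lambda\setminus V$. For bits $z,z'$ define
$$g_v(z,z')=\begin{cases}\alpha_v(z)\alpha_v(z')&v\notin B,\\(-1)^z\,\mathbf 1[z\ne z']&v\in B.\end{cases}$$
By (1) and (10),
$$q(\alpha)=\sum_{n,n'}w(n)w(n')\prod_{v\in\Lambda}g_v\big((\partial n)_v,(\partial n')_v\big).$$

Sort the terms by the set $S\supseteq B$ of vertices connected to $B$ through edges with $n_e+n'_e>0$. A given set $S$ occurs exactly when two conditions hold. Both currents must vanish on the edges between $S$ and $\Lambda\setminus S$. In addition, every connected component of the restriction $m$ of $n+n'$ to $S$ must meet $B$, where isolated vertices count as components.

There is no condition on the currents within $\Lambda\setminus S$. They are summed independently, and each gives a factor $\langle\chi_S|\alpha_{A\setminus S}\rangle$.

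It remains to evaluate the sum inside $S$. Fix $m$ and put $x=\partial m$. For a current $n\le m$ on $S$ we have
$$w(n)w(m-n)=w(m)\prod_e\binom{m_e}{n_e}.$$
The sum over $n\le m$ is therefore $w(m)$ times a sum over all edge subsets of the multigraph with $m_e$ copies of each edge $e$.

The boundary map on these subsets is $\mathbb F_2$-linear. Its image consists of the vectors in $\mathbb F_2^S$ that have even weight on each component $C$ of $m$. Every such vector has the same number $\kappa(m)$ of preimages. Writing the indicator of even weight as $\frac12\sum_{\epsilon=\pm1}\epsilon^{\text{weight}}$, we find that the contribution of $m$ is
$$w(m)\,\kappa(m)\prod_C\Bigg[\frac12\sum_{\epsilon=\pm1}\ \prod_{v\in C}\ \sum_{z\in\{0,1\}}\epsilon^z\,g_v(z,z\oplus x_v)\Bigg].$$

For $v\in B$, the innermost sum equals $(1-\epsilon)\mathbf 1[x_v=1]$. Every component meets $B$, so only $\epsilon=-1$ survives. For $v\notin B$ and $\epsilon=-1$, the innermost sum equals
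$$\mathbf 1[x_v=0]\,\big(\alpha_v(0)^2-\alpha_v(1)^2\big),$$
and the factor in parentheses is $1$ for $v\in\Lambda\setminus V$.

Hence $m$ contributes $\prod_{a\in A\cap S}(\alpha_a(0)^2-\alpha_a(1)^2)$ times a nonnegative number that does not depend on $\alpha$. The sum of these numbers over $m$ is $c_S$. ∎

**Optimality for current states.** Define
$$R=\sum_Sc_S\,I_{A\cap S}\otimes|\chi_S\rangle\langle\chi_S|.$$
Since $|\alpha_a(0)^2-\alpha_a(1)^2|\le\|\alpha_a\|^2$, equation (11) gives $|q(\alpha)|\le\langle\alpha|R|\alpha\rangle$ for every product vector.

Now take a computational basis vector $\alpha=|z\rangle$ with $z\in\{0,1\}^A$. The term of $S$ in (11) is
$$(-1)^{|z_{A\cap S}|}\,c_S\,\chi_S(z_{A\setminus S})^2.$$
It vanishes unless $|z_{A\setminus S}|$ is even, so every nonzero term has the same sign $(-1)^{|z|}$. Therefore $|q(|z\rangle)|=\langle z|R|z\rangle$, and the computational basis is optimal by Lemma 3.

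To find its value, recall that $\Psi(z,y)\ge0$ and that $\Psi(z,y)=0$ unless $|y|\equiv|z|\pmod2$. By (1),
$$\sum_z|q(|z\rangle)|=\sum_{z,y}\Psi(z,y)\Psi(z,\bar y)=\langle\Psi|X_B|\Psi\rangle.$$
For every separable measurement $\{\alpha_i\}$ we have thus shown
$$\sum_i|q(\alpha_i)|\ \le\ \sum_z|q(|z\rangle)|\ =\ \langle\Psi|X_B|\Psi\rangle. \tag{12}$$
For a fixed measurement, all three expressions are continuous in $\Psi$ and homogeneous of degree two. So (12) also holds for every limit of normalized current states.

**The ground state is such a limit.** Let $|s\rangle$, with $s\in\{\pm1\}^V$, be the product eigenbasis of the operators $X_i$. In this basis the nonzero off-diagonal entries of $H$ are the numbers $-h_i<0$, one for each single spin flip. By the Perron–Frobenius theorem, the ground state is unique and has positive coefficients. It therefore has nonzero overlap with $|0\rangle^{\otimes N}=2^{-N/2}\sum_s|s\rangle$.

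The ground state is thus the limit of the normalized vectors $e^{-\beta H}|0\rangle^{\otimes N}$ as $\beta\to\infty$. By the Lie–Trotter formula, it is also a limit of normalized vectors of the form
$$|\Psi_{\delta,L}\rangle=\Big(e^{\delta\sum_ih_iZ_i}\,e^{\delta\sum_{i<j}J_{ij}X_iX_j}\Big)^L|0\rangle^{\otimes N},\qquad\delta>0.$$

The matrix element $\langle s_i'|e^{\delta h_iZ_i}|s_i\rangle$ equals $\cosh(\delta h_i)$ if $s_i=s_i'$ and $\sinh(\delta h_i)$ otherwise. It is therefore proportional to $e^{K_is_is_i'}$ with $K_i=\frac12\ln\coth(\delta h_i)>0$.

Insert the basis $|s\rangle$ between consecutive factors, and use $\langle z|s\rangle=2^{-N/2}\prod_vs_v^{z_v}$. With $\Lambda=V\times\{0,\dots,L\}$ and $V$ identified with the last layer, this gives
$$\Psi_{\delta,L}(z)\ \propto\sum_{\sigma\in\{\pm1\}^\Lambda}\ \prod_{v\in V}\sigma_v^{z_v}\ \prod_{e=uv}e^{K_e\sigma_u\sigma_v}.$$
The couplings are $\delta J_{ij}$ within the layers $0,\dots,L-1$ and $K_i$ between consecutive layers, so all are nonnegative.

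Expand each exponential as $\sum_{n_e}(K_e\sigma_u\sigma_v)^{n_e}/n_e!$. The sum over $\sigma$ keeps exactly the currents with $\partial n=(z,0)$, each with weight $2^{|\Lambda|}w(n)$. Hence $\Psi_{\delta,L}$ is a positive multiple of a current state (10). Equation (12) therefore holds for the ground state, which proves Theorem 8. ∎
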